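# Infinitely many hyperbolic knots without nonorientable essential spanning surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dunfield found by computer a few hyperbolic knots with no nonorientable essential spanning surface. We give explicit infinite families of such knots, with a proof that uses no computer. Their volumes are unbounded, and at least $e^{c\sqrt X}$ of them have at most $X$ crossings. For every $\nu\ge2$ we also give infinitely many hyperbolic knots all of whose strict boundary slopes have numerator coprime to $\nu$. Thus the Strong Neuwirth Conjecture and the Even Boundary Slope Conjecture each have infinitely many hyperbolic counterexamples.

## 1. Introduction

We follow the conventions of [D]. A properly embedded orientable surface is *essential* if it is incompressible, $\partial$-incompressible and not boundary parallel. A nonorientable surface is *essential* if the frontier of its regular neighbourhood is essential. A spanning surface of a knot is regarded as a surface in the knot exterior. A boundary slope is *strict* if it is the slope of a connected orientable essential surface that is not a fibre.

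### Previous results

Following a question of Ichihara, Ohtouge and Teragaito [IOT], Ozawa and Rubinstein [OR] made two conjectures about prime non-torus knots:

* **Strong Neuwirth Conjecture.** Every such knot has a nonorientable essential spanning surface.
* **Even Boundary Slope Conjecture.** Every such knot has an essential surface, other than a Seifert surface, whose boundary slope has even numerator.

Dunfield [D] disproved both. By a computer calculation with spun-normal surfaces, he showed that the strict boundary slopes of the hyperbolic knot $k6_{36}$ are $-77,-71,-211/3,-69,-67$. He also named four more knots without nonorientable essential spanning surfaces. All five come from the census of knots with at most eight tetrahedra, so they have volume below $8.2$. To my knowledge these are the best results to date, and no infinite hyperbolic family was known. See [K] for a recent discussion.

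### New results

Let $n\ge3$, let $\varepsilon=(\varepsilon_1,\dots,\varepsilon_{n-1})\in\{\pm1\}^{n-1}$, and let $N\ge2$. Let $K(\varepsilon,N)$ be the closure of the $n$-braid
$$(\sigma_1\sigma_2\cdots\sigma_{n-1})^{nN}\,\sigma_1^{\varepsilon_1}\sigma_2^{\varepsilon_2}\cdots\sigma_{n-1}^{\varepsilon_{n-1}}.$$
Let $r_1,\dots,r_m$ be the lengths of the maximal constant runs of $\varepsilon$.

**Theorem 1.** *Suppose that $m\ge2$, that every $r_j\ge2$, and that $nN$ is even. Then $K(\varepsilon,N)$ is a hyperbolic knot of braid index $n$ with no nonorientable essential spanning surface. Moreover:*

*(a) these knots have unbounded volume;*

*(b) there is $c>0$ such that, for all large $X$, at least $e^{c\sqrt X}$ distinct knots in this family have crossing number at most $X$.*

For $p,q\ge2$, write $K_{p,q,N}$ for $K(\varepsilon,N)$ when $\varepsilon$ consists of $p-1$ plus signs followed by $q-1$ minus signs. Here $n=p+q-1$.

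**Theorem 2.** *Let $\nu\ge2$, and suppose $p\equiv q\equiv1$ and $N\equiv0 \pmod \nu$. Then $K_{p,q,N}$ is a hyperbolic knot of braid index $p+q-1$, and the numerator of each of its strict boundary slopes is coprime to $\nu$. In particular, infinitely many hyperbolic knots have no even strict boundary slope.*

**Theorem 3.** *For every $N\ge3$, the closure $K_{2,2,N}$ of the 3-braid $(\sigma_1\sigma_2)^{3N}\sigma_1\sigma_2^{-1}$ is a hyperbolic knot with no nonorientable essential spanning surface.*

Three is the least braid index of a hyperbolic knot. We claim unbounded volume only in Theorem 1, and we make no claim about Neuwirth's original conjecture.

### Method

Our knots come from surgery on one component of a two-bridge link. We use the Floyd–Hatcher classification of surfaces in two-bridge link exteriors [FH]. It was applied to such surgeries, for other purposes, in [GHS], [I] and [EMRR].

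We show that the frontier of a nonorientable essential spanning surface would contain a simple closed curve winding at least three times around a complementary solid torus. A parity argument puts this solid torus inside the twisted $I$-bundle over the spanning surface, which is impossible. This proves Theorem 1 without computing any slopes. Theorems 2 and 3 also use the slope formulas of Lash and Hoste–Shanahan [HS].

## 2. The knots and a two-bridge link

Put $w=\sigma_1^{\varepsilon_1}\cdots\sigma_{n-1}^{\varepsilon_{n-1}}$. Let $K_0$ be its closure, $J$ the braid axis, and $M$ the exterior of $L=K_0\cup J$. The exterior of $K=K(\varepsilon,N)$ is
$$E=M\cup V,$$
where the solid torus $V$ fills the boundary torus of $J$ along the slope $-1/N$. A slope $s$ on $K_0$ becomes the slope $s+Nn^2$ on $K$. Write $\mu$ and $\lambda$ for meridians and longitudes. With suitable orientations, in $H_1(E)=\mathbb Z\mu_K$ we have
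$$\lambda_J=n\mu_K,\qquad \mu_J=N\lambda_J=nN\mu_K. \tag{1}$$

A level sphere of a two-bridge link has two punctures from each component. A *slope* on it is an isotopy class of essential circles, or equivalently of pairs of disjoint arcs joining the punctures in pairs. Call a slope *even* if its arcs join punctures of the same component, and *odd* otherwise. In the usual coordinates this is the parity of the denominator.

Deleting the odd–odd edges from the Farey tessellation leaves a tiling by quadrilaterals whose vertices are alternately even and odd. A Dehn twist about the circle of an odd slope $o$ shifts the quadrilaterals around $o$ by one step.

**Lemma 2.1.** *$L$ is a two-bridge link. Its bottom and top slopes $e_0,e_n$ are joined by a chain of distinct quadrilaterals*
$$Q_i=\langle e_{i-1},u_i,e_i,d_i\rangle,\qquad 1\le i\le n,$$
*with $e_i$ even and $u_i,d_i$ odd. If $\varepsilon_i=+1$, then $u_{i+1}=u_i$, and $Q_i,Q_{i+1}$ share the side $\langle e_i,u_i\rangle$. If $\varepsilon_i=-1$, the same holds with $d$ in place of $u$. All the $u_i$ pair the four punctures in the same way, and so do all the $d_i$.*

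*Proof.* Let $J$ be the vertical axis in $\mathbb R^3\cup\{\infty\}$. Let $\rho$ be the distance from the origin and $\theta$ the angle around $J$. The closed braid $K_0$ has a diagram in the horizontal plane consisting of the radial segment $\theta=0$ and the spiral $\theta=2\pi(\rho-1)$, both for $1\le\rho\le n+1$. The crossing at $\rho=i+1$ has sign $\varepsilon_i$. The function $\rho$ has one minimum and one maximum on each component, so it gives a two-bridge position.

A level sphere has four punctures: the poles $P^\pm$, the point $R$ on the radial segment, and the point $Z$ on the spiral. Name the poles so that $Z$ passes on the $P^+$ side of $R$ at a positive crossing. For $i<\rho<i+1$, use arcs of constant $\theta$ to define
$$u_i=\{ZP^+,\,RP^-\},\qquad d_i=\{ZP^-,\,RP^+\}.$$
These four arcs cut the sphere into two squares. Let $e_{i-1}$ be the slope of the diagonal $P^+P^-$ in the square ahead of $Z$, and $e_i$ the slope of that diagonal in the square behind $Z$. These are the two common Farey neighbours of $u_i$ and $d_i$, so we obtain the quadrilateral $Q_i$.

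The two definitions of $e_i$ agree, because the arc $\theta=\pi$ is undisturbed as $Z$ passes $R$. The bottom and top tangles have slopes $e_0$ and $e_n$.

If $Z$ passes on the $P^+$ side of $R$, the arcs of $u_i$ remain disjoint, while the arc $ZP^-$ is swept across $R$. So $u_{i+1}=u_i$ and $d_{i+1}\ne d_i$. The other case is symmetric. The chain enters and leaves each quadrilateral by different sides, and the dual graph of the tiling is a tree, so the $Q_i$ are distinct. ∎

The sequence of Farey triangles from $e_0$ to $e_n$ turns twice for each $\varepsilon_i$, to the left or right according to its sign. So for $m\ge2$ the link $L$ has, up to mirror image, the alternating Conway form
$$[\,2r_1+1,\ 2r_2,\ \dots,\ 2r_{m-1},\ 2r_m+1\,]. \tag{2}$$

**Lemma 2.2.** *If $m\ge2$ and $N\ge2$, then $L$ is hyperbolic, and $K(\varepsilon,N)$ is a fibred hyperbolic knot of braid index $n$.*

*Proof.* By (2), $L$ is not a torus link, so it is hyperbolic [Me]. By Ichihara's classification [I], every nontrivial exceptional surgery on one component of a hyperbolic two-bridge link has integral slope. So $K$ is hyperbolic.

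Using cyclic permutation and the commutation of distant generators, all orderings of the letters of $w$ are conjugate. So $w$ is conjugate to $ab^{-1}$, where $a$ and $b$ are products of distinct generators. Such a $b$ divides the half twist $\Delta$. Hence $K$ is the closure of $a(b^{-1}\Delta)\Delta^{2N-1}$, a positive braid containing a full twist. It is therefore fibred [S] and has braid index $n$ [FW]. ∎

From now on $m\ge2$ and $N\ge2$, unless stated otherwise.

## 3. Surfaces in the link exterior

### 3.1 The Floyd–Hatcher classification

We recall what we need from [FH]. Summaries appear in [HS, §2] and [GHS, §2].

Let $\mathcal D_1$ be the Farey tessellation. For $1<t<\infty$, the diagram $\mathcal D_t$ is obtained from the quadrilateral tiling by putting a new vertex on each side and joining these to form a rectangle in each quadrilateral. It has four types of edges.

* An $A$ edge is a half side at an even vertex.
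* A $B$ edge is a half side at an odd vertex.
* A $C$ edge is a rectangle edge cutting off an even vertex.
* A $D$ edge is a rectangle edge cutting off an odd vertex.

Its faces are rectangles, *even triangles* ($AAC$) and *odd triangles* ($BBD$). Collapsing the $B$ and $D$ edges gives $\mathcal D_1$. Collapsing the $A$ and $C$ edges gives a tessellation $\mathcal D_\infty$ by ideal triangles, whose edges are the sides ($B$) and the even–even diagonals ($D$) of the quadrilaterals.

An edge path is *minimal* if no two consecutive edges lie in one face. A minimal path from $e_0$ to $e_n$ stays in $Q_1\cup\dots\cup Q_n$. A minimal path in $\mathcal D_t$ collapses to a minimal path in $\mathcal D_\infty$.

Let $F_0\subset M$ be a surface with some non-meridional boundary. Let $\alpha\ge\beta$ be the geometric intersection numbers of $\partial F_0$ with the two meridians. Call the corresponding components of $L$ *major* and *minor*, and put $t=\alpha/\beta\in[1,\infty]$. A symmetry of $L$ exchanges its components and preserves levels and slopes. So the description below is the same whichever component is major.

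A *meridional compression* of $F_0$ is an annulus, with interior disjoint from $F_0$, that joins a meridian of $L$ to a curve of $F_0$ not parallel in $F_0$ to a meridional boundary component.

**Theorem 3.1** ([FH, Theorem 3.1(a)]). *Suppose $F_0$ is orientable, its components are essential, and it has no meridional compression. Then, after isotopy, $F_0$ is carried by the branched surface associated with a minimal path $\gamma$ from $e_0$ to $e_n$ in $\mathcal D_t$.*

We say briefly that $\gamma$ *carries* $F_0$. For $t>1$, the construction of these branched surfaces gives $F_0$ the following form.

**(F1)** At the level corresponding to a vertex of $\gamma$, the surface meets the level sphere in these arcs.

* At an even vertex $e$: $\alpha$ arcs joining the major punctures and $\beta$ arcs joining the minor punctures, all of slope $e$.
* At the vertex on a side $\langle e,o\rangle$: $\alpha-\beta$ arcs of slope $e$ joining the major punctures, and $\beta$ copies of each of the two arcs of slope $o$.
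* At an odd vertex $o$: $\beta$ copies of each arc of slope $o$, and two families of $(\alpha-\beta)/2$ nested loops. Each family is based at a major puncture and encloses the minor puncture paired with it by $o$.

**(F2)** The surface is a union of vertical strips (arc × interval) and horizontal polygons with corners at the punctures. The sides of a polygon are attached alternately to strips below and above it. Along an edge of $\gamma$, only the kinds of arcs present at its two ends occur. The polygons are quadrilateral saddles, except along $D$ edges when $\beta=0$. In that case they are bigons containing one minor puncture, which gives a meridional boundary component.

**(F3)** Along a $B$ edge on the side $\langle e,o\rangle$, traversed towards $o$, each saddle replaces two arcs of slope $e$ by two new outermost loops. The saddle is the annulus between these loops, cut along an arc of slope $e$. For the opposite direction the picture is turned upside down.

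### 3.2 Minimal paths in our chain

**Lemma 3.2.** *Let $t>1$, and suppose $\gamma$ contains no odd vertex. Then any surface carried by $\gamma$ can be oriented so that its algebraic intersection numbers with the two meridians are $\pm\alpha$ and $\pm\beta$.*

*Proof.* The path has no $B$ edge, so it collapses to $e_0,e_1,\dots,e_n$ in $\mathcal D_\infty$.

Suppose first that $t<\infty$. Then $\gamma$ has one $D$ edge in each $Q_i$, lying next to $u_i$ or next to $d_i$. An $A$ edge and a $C$ edge with a common vertex lie in a common triangle. So $\gamma$ begins and ends with a single $A$ edge. Also, two successive $D$ edges are joined directly, or by a string of $C$ edges, or by two $A$ edges.

Let $v_-,v_0,v_+$ be the vertices on the three sides of $Q_i\cup Q_{i+1}$ at $e_i$, in order, with $v_0$ on the shared side. The $D$ edge in $Q_i$ ends at $v_-$ or $v_0$. The next one begins at $v_0$ or $v_+$. A string of $C$ edges between them would begin or end in the same rectangle as the adjacent $D$ edge, which minimality forbids. Two $A$ edges are allowed only from $v_-$ to $v_+$. So the two $D$ edges lie both next to the shared odd vertex, or both away from it.

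By Lemma 2.1 there are therefore only two possibilities. Either $\gamma=\gamma_u$, whose $D$ edges all lie next to the $u_i$, or $\gamma=\gamma_d$, whose $D$ edges all lie next to the $d_i$.

For $\gamma_u$, every level arc has even slope or has slope $u_i$ for some $i$. Call $Z,P^-$ sources and $R,P^+$ sinks. Then every level arc joins a source to a sink. This is also true when $t=\infty$, since all arcs then have even slope. For $\gamma_d$, exchange the roles of the poles.

Orient each arc from source to sink, and each strip by this direction followed by the upward direction. The corners of each polygon alternate between sources and sinks. So its downward-attached sides run around it in one sense, and its upward-attached sides in the other. The orientation therefore extends over the polygons. At a given puncture all arcs point inwards or all point outwards, which gives the stated intersection numbers. ∎

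Put $s_0=0$ and $s_j=r_1+\dots+r_j$. The $j$th run of $\varepsilon$ gives an odd vertex $o_j$ shared by $r_j+1$ consecutive quadrilaterals. Its neighbours in the chain, in $\mathcal D_\infty$, are the $e_i$ with
$$i\in I_j=[\,s_{j-1},\ s_j+1\,].$$

**Lemma 3.3.** *If a minimal path from $e_0$ to $e_n$ in $\mathcal D_\infty$ contains an odd vertex, then for some $j$ it contains the subpath $e_{s_{j-1}},\,o_j,\,e_{s_j+1}$.*

*Proof.* We first note that
$$\text{no two nonconsecutive vertices of the path are equal or adjacent.} \tag{3}$$
Indeed, the path does not backtrack, so a closest offending pair would give a cycle without chords. In a tessellation by ideal triangles such a cycle is a triangle, contradicting minimality.

An odd vertex of the chain other than the $o_j$ has just two neighbours in the chain, and they are adjacent. So it is not on the path.

The path thus begins $e_0,e_1,\dots,e_a,o_j$ for some $a\ge0$ and some $j$, and (3) forces $a=s_{j-1}$. We may therefore take the largest $j$ for which the path contains the step from $e_{s_{j-1}}$ to $o_j$. The next vertex is $e_b$, with $s_{j-1}+2\le b\le s_j+1$.

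Suppose $b\le s_j$. Then $b<n$, so the path continues. Both $e_{b-1}$ and $e_{b+1}$ are adjacent to $o_j$. By (3), the next vertex is some $o_i$ with $i\ne j$ and $b\in I_i$. The bounds $s_{j-1}+2\le b\le s_j$ force $i=j+1$ and $b=s_j$. This contradicts the choice of $j$. Hence $b=s_j+1$. ∎

**Lemma 3.4.** *Let $t>1$, and suppose $\gamma$ carries $F_0$ and contains an odd vertex. Then there are an index $j$ and a solid torus $U\subset M$ such that:*

* *the core of $U$ is a level circle of odd slope;*
* *$F_0\cap U$ is an annulus in $\partial U$ that winds $r_j+1$ times around $U$.*

*Proof.* By Lemma 3.3, for some $j$ the path enters $o_j$ along the side from $e=e_{s_{j-1}}$ and leaves along the side towards $e'=e_{s_j+1}$. Since $\alpha>\beta$, there are loops at the level of $o_j$. The two outermost loops bound an annulus $Y$ in the punctured level sphere. Its interior misses $F_0$, and its core has slope $o_j$.

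Let $h_0$ be the height of the last saddle below this level, and $h_1$ the height of the first saddle above it. Put $U=Y\times[h_0,h_1]$. By (F3), $F_0\cap U$ consists of four pieces of $\partial U$: the two strips over the loops, the floor $Y\times h_0$ cut along an arc of slope $e$, and the ceiling $Y\times h_1$ cut along an arc of slope $e'$.

These two arcs and the vertical segments at the two major punctures form a simple closed curve on $\partial U$. The set $F_0\cap U$ is the complement in $\partial U$ of a neighbourhood of this curve. There are $r_j+1$ quadrilaterals around $o_j$ between $e$ and $e'$, so the two arcs differ by $r_j+1$ Dehn twists about the core of $Y$. The curve therefore winds $r_j+1$ times around $U$, and so does its complementary annulus. ∎

## 4. From the knot exterior to the link exterior

We use two standard facts.

* In an irreducible orientable 3-manifold bounded by tori, a connected orientable incompressible surface with $\chi<0$ is $\partial$-incompressible.
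* In a fibred hyperbolic 3-manifold, a connected orientable essential surface representing a nonzero multiple of the fibre class is isotopic to the fibre [T].

**Proposition 4.1.** *Let $F\subset E$ be a connected orientable essential surface with nonempty, non-meridional boundary. Suppose $F$ is not a fibre. After an isotopy, $F_0=F\cap M$ is carried by a minimal path $\gamma$ in $\mathcal D_t$, and one of the following holds.*

*(a) $F\cap V$ consists of $k\ge1$ meridian discs. Thus $F_0$ has slope $-1/N$ on $J$, and $\partial F_0$ meets $\mu_J$ in $kN$ points.*

*(b) $F$ misses the core of $V$, and $\partial F_0\cap\partial V$ is empty or consists of copies of $\mu_J$. Thus $t=\infty$ and $K_0$ is major.*

*In both cases, if $t>1$ then $\gamma$ contains an odd vertex.*

*Proof.* Since $E$ is hyperbolic, $\chi(F)<0$. Isotope $F$ to meet $V$ in the least possible number $k$ of meridian discs. Then $F_0$ is incompressible in $M$. Indeed, the boundary of a compressing disc would bound a disc in $F$ that meets $V$. Since $E$ is irreducible, exchanging the two discs would be an isotopy reducing $k$. So $F_0$ is essential.

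If $k>0$, then $F_0$ has non-meridional boundary on both tori. It has no meridional compression, and Theorem 3.1 gives (a).

Suppose $k=0$. A meridional compression must end on $\partial V$, since $F$ has non-meridional boundary on $K_0$. Its curve on $F_0$ is homotopically nontrivial. It is not parallel to a boundary curve on $K_0$, because $M$ is hyperbolic. Push $F$ along the compressing annulus, slightly into $V$. This cuts $F_0$ along the curve.

Repeat this as long as possible. The curves used are disjoint, essential, nonperipheral and pairwise nonparallel in $F$, so the process stops. The components of the final $F_0$ are $\pi_1$-injective subsurfaces of $F$ with $\chi<0$, hence are essential in $M$. Theorem 3.1 gives (b).

Now suppose that $t>1$ and that $\gamma$ has no odd vertex. Orient $F_0$ as in Lemma 3.2.

In case (a), $F_0$ is connected and its orientation extends to $F$. So $F\cdot\mu_K\ne0$. Since $K$ is fibred and $H_2(E,\partial E)\cong\mathbb Z$, the surface $F$ is a fibre, contrary to assumption.

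In case (b), let $G$ be a component of $F_0$ with boundary on $K_0$. Then $G\cdot\mu_K\ne0$ and $G\cdot\mu_J=0$. So $[G]$ is a nonzero multiple of the class of a punctured disc bounded by $K_0$. This is a fibre class of $M$, because $J$ is a braid axis for $K_0$ and a symmetry exchanges the two components. Hence $G$ is a fibre of $M$.

The complement of the core of $V$ in $E$ deformation retracts to $M$, and $F$ is $\pi_1$-injective there. So
$$\pi_1G\le\pi_1F\le\pi_1M,\qquad \pi_1M/\pi_1G\cong\mathbb Z.$$
Since $G\cdot\lambda_J=n\,G\cdot\mu_K\ne0$, the subsurface $G$ has boundary curves on $\partial V$. These are essential and nonperipheral in $F$, so $\pi_1G\ne\pi_1F$. Thus the free group $\pi_1F$ has finite index in $\pi_1M$. This is impossible, since $\pi_1M$ contains $\mathbb Z^2$. ∎

## 5. Proof of Theorem 1

The following obstruction holds for any knot.

**Lemma 5.1.** *Let $S$ be a nonorientable spanning surface of a knot $K$, let $W$ be its regular neighbourhood in the exterior, and let $F$ be the frontier of $W$. Let $U$ be a solid torus in the exterior whose interior misses $F$ and whose core has odd linking number with $K$. If a simple closed curve in $F\cap\partial U$ winds $\ell\ge1$ times around $U$, then $\ell=2$.*

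*Proof.* Modulo 2, the linking number of a loop with $K$ is its intersection number with $S$. So the core of $U$ meets $S$, and hence $U\subset W$.

The manifold $W$ is a twisted $I$-bundle, so $H=\pi_1F$ is a normal subgroup of index two in $\pi_1W$. With suitable base points, the core of $U$ represents some $g\in\pi_1W$, and the given curve represents $g^\ell\in H$. This element is nontrivial, since its linking number is nonzero.

The curve misses $S$, so its linking number is even. Hence $\ell$ is even, and $g^\ell=(g^2)^{\ell/2}$ with $g^2\in H$. A nontrivial simple closed curve on an orientable surface is not a proper power in the surface group [E]. So $\ell=2$. ∎

### No essential spanning surface

Let $K$ be as in Theorem 1. Lemma 2.2 gives hyperbolicity and the braid index. Suppose $K$ has a nonorientable essential spanning surface, and let $F$ be the frontier of its regular neighbourhood.

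The surface $F$ is connected, orientable and essential. It separates $E$, so it is not a fibre. Its boundary meets $\mu_K$ twice. Apply Proposition 4.1. In case (a), $k$ is even because $F$ separates, so $t=kN/2\ge2$. In case (b), $t=\infty$. In either case $\gamma$ contains an odd vertex.

Lemma 3.4 gives a solid torus $U\subset M$ with interior disjoint from $F$, and a simple closed curve in $F\cap\partial U$ that winds $r_j+1\ge3$ times around $U$. The core of $U$ is a circle of odd slope, so it encloses one puncture from each component of $L$. By (1), its class in $H_1(E)$ is
$$\pm\mu_K\pm\mu_J=(\pm1\pm nN)\,\mu_K.$$
Since $nN$ is even, its linking number with $K$ is odd. This contradicts Lemma 5.1.

### Proof of (a)

The alternating diagram (2) has $m$ twist regions. By [GF, Theorem B.3],
$$\operatorname{vol}(M)>2v_3m-2.71,$$
where $v_3\approx1.0149$. By Thurston's hyperbolic Dehn filling theorem, the volume of $K(\varepsilon,N)$ tends to $\operatorname{vol}(M)$ as $N\to\infty$. Take all $r_j=2$, with $m$ large, and then take $N$ large and even.

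### Proof of (b)

Take $N=2$ and $\varepsilon_1=+1$, and write $K(r)$ for the knot with run lengths $r=(r_1,\dots,r_m)$. We first show that the knot type of $K(r)$ determines $\det L$.

Let $\mathsf B$ be the reduced Burau representation, with variable $\xi$, and put
$$\Phi(\eta,\xi)=\det\bigl(I-\eta\,\mathsf B(w)\bigr).$$
This is the two-variable Alexander polynomial of $L$ [Mo], so $\det L=2|\Phi(-1,-1)|$. The full twist maps to $\xi^nI$. Burau's formula therefore gives, up to a unit,
$$(1+\xi+\dots+\xi^{n-1})\,\Delta_{K(r)}(\xi)=\Phi(\xi^{2n},\xi),$$
where $\Delta_{K(r)}$ is the Alexander polynomial.

Every minor of $\mathsf B(\sigma_i^{\pm1})$ has $\xi$-exponents in $\{0,\pm1\}$. By the Cauchy–Binet formula, the coefficient of each $\eta^k$ in $\Phi$ has $\xi$-exponents strictly between $-n$ and $n$. So different $k$ contribute disjoint ranges of exponents to $\Phi(\xi^{2n},\xi)$. Its lowest term is the constant $1$, which fixes the unit. Since $n$ is the braid index, $K(r)$ determines $\Phi$, and hence $\det L$.

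Now let $r\in\{2,3\}^m$, and let $r^+$ be obtained from $r$ by increasing $r_m$ by one. The determinant of the link (2) is the numerator of that continued fraction. So the determinants for $r$ and $r^+$ are $\delta$ and $\delta+2\delta'$, where
$$\delta/\delta'=[\,2r_m+1,\,2r_{m-1},\dots,2r_2,\,2r_1+1\,].$$
By uniqueness of regular continued fractions with last entry greater than 1, these two determinants determine $r$. So the map $r\mapsto(K(r),K(r^+))$ is injective on $\{2,3\}^m$.

At least $2^{m/2}$ distinct knots therefore occur in these pairs. All satisfy the hypotheses of Theorem 1. Each has $n\le3m+2$ and a diagram with fewer than $2n^2$ crossings. This proves (b). ∎

## 6. Boundary slopes

**Proposition 6.1.** *Let $p,q,N\ge2$ and $n=p+q-1$. Every strict boundary slope of $K_{p,q,N}$ other than $1/0$ equals $Nn^2+s$, where $s$ is one of*
$$p,\qquad -q,\qquad p-q+1\ \ (\text{only if }q\ge3),\qquad p-q-1\ \ (\text{only if }p\ge3), \tag{4}$$
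$$2(p-q)+\frac1N, \tag{5}$$
$$\begin{gathered}
p-2-\frac{N(q-1)^2}{pN+1},\qquad p-\frac{N(q-1)^2}{(p-2)N+1},\\
2-q+\frac{N(p-1)^2}{qN-1},\qquad -q+\frac{N(p-1)^2}{(q-2)N-1}.
\end{gathered} \tag{6}$$
*Case (b) of Proposition 4.1 gives only the values (4), and case (a) gives only (5) and (6). If $p=q$, case (a) gives only (5).*

*Proof.* We use the following facts from [HS, Table 1, Theorem 2 and Lemma 4].

**(H1)** A minimal path in $\mathcal D_t$, with $1<t<\infty$, has an associated integer triple $(x,y,z)$. The surfaces it carries have slope $x+y/t$ on the major component and $z+yt$ on the minor component. The surfaces carried by its collapse in $\mathcal D_\infty$ have slope $x$ on the major component.

**(H2)** Up to a constant depending on the link, the triple is a sum of contributions from the oriented edges. Going around a face, with a fixed orientation of the plane, contributes
$$(0,0,2),\qquad(1,-1,1),\qquad(0,2,-4)$$
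for an even triangle, an odd triangle and a rectangle respectively.

**(H3)** For $t=1$, a path without an odd–odd edge gives integer slopes. For any minimal path in $\mathcal D_1$, the sum of the two slopes depends only on the path. It equals $x+2y+z$ for a minimal path in $\mathcal D_t$ that collapses to it.

*Normalisation.* The $u_i$ lie on one side of the chain and the $d_i$ on the other. Pushing a path across a face towards the $u$ side adds $\kappa$ times the vector in (H2), for some sign $\kappa$. This sign does not depend on $\varepsilon$, because the labelled quadrilateral $Q_1$ does not.

By Lemma 3.2, the paths $\gamma_u$ and $\gamma_d$ carry oriented surfaces with coherently oriented boundary. The linking number is $n$, so homology forces their triples to be $(0,\pm n,0)$. Between these two paths lie $n$ rectangles and $2n$ even triangles. So $\gamma_u$ has triple $\kappa(0,n,0)$ and $\gamma_d$ has triple $-\kappa(0,n,0)$.

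To find $\kappa$, consider for a moment $\varepsilon=(+,\dots,+)$. The path $e_0,u_1,e_n$ differs from $\gamma_u$ by $n$ odd triangles, so it has $x=\kappa n$. For $(\alpha,\beta)=(2,0)$ it carries the cabling annulus of the $(n,1)$ torus knot $K_0$, which has slope $n$. So $\kappa=1$.

*The paths.* For $K_{p,q,N}$, put $u=u_1=\dots=u_p$ and $d=d_p=\dots=d_n$. The link is $[2p-1,2q-1]$, and its minimal paths are listed in [GHS, §3]. For $1<t<\infty$, those containing an odd vertex are the following. Their collapses are all the minimal paths in $\mathcal D_\infty$ containing an odd vertex.

| Row | Collapse in $\mathcal D_\infty$ | Side of the $D$ edges | $(x,y,z)$ |
|---|---|---|---|
| 1 | $e_0,u,e_p,e_{p+1},\dots,e_n$ | $u$ side | $(p,\ q-1,\ p)$ |
| 2 | as in row 1 | $d$ side | $(p,\ 1-q,\ p-2)$ |
| 3 | $e_0,u,e_p,d,e_n$ (if $q\ge3$) | none | $(p-q+1,\ 0,\ p-q-1)$ |
| 4 | $e_0,e_1,\dots,e_{p-1},d,e_n$ | $d$ side | $(-q,\ 1-p,\ -q)$ |
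| 5 | as in row 4 | $u$ side | $(-q,\ p-1,\ 2-q)$ |
| 6 | $e_0,u,e_{p-1},d,e_n$ (if $p\ge3$) | none | $(p-q-1,\ 0,\ p-q+1)$ |

The triples follow from (H2).

* Row 1 comes from $\gamma_u$ by crossing $p$ odd triangles towards the $u$ side.
* Row 2 comes from row 1 by crossing $q-1$ rectangles and $2q-1$ even triangles towards the $d$ side.
* Row 3 comes from row 2 by crossing $q-1$ odd triangles towards the $d$ side.
* Rows 4–6 come from $\gamma_d$ in the same way, with $p,q$ exchanged and the directions reversed.

In $\mathcal D_1$, the only minimal path with an odd–odd edge is $e_0,u,d,e_n$ [GHS, §3]. Row 2 collapses to it, so its two slopes add up to $2(p-q)$.

*The slopes.* Apply Proposition 4.1 to a surface realising the strict slope $Nn^2+s$. In case (b), $s$ is the entry $x$ of some row. This gives (4).

In case (a), the slope on $J$ is $-1/N$, which is not an integer. If $t=1$, then (H3) gives (5). If $t>1$, then (H1) gives
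$$a+y\tau=-\frac1N,\qquad s=b+\frac y\tau,$$
where $(a,b,\tau)=(x,z,1/t)$ if $J$ is major, and $(a,b,\tau)=(z,x,t)$ if $K_0$ is major.

The quantity $a+y\tau$ is positive in row 1, less than $-2$ in row 4, and an integer in rows 3 and 6. So only rows 2 and 5 remain. Eliminating $\tau$ gives
$$s=b-\frac{Ny^2}{aN+1},$$
which yields (6). If $p=q$, then in rows 2 and 5 both $|x+y/t|$ and $|z+yt|$ exceed $1$ for $t>1$. So these rows do not occur either. ∎

**Proof of Theorem 2.** Lemma 2.2 gives hyperbolicity and the braid index. Write each candidate slope $Nn^2+s$ as a single fraction, using the denominator displayed in (4)–(6). Since $p\equiv q\equiv1$ and $N\equiv0\pmod\nu$, its numerator is congruent to $\pm1$ modulo $\nu$. The numerator in lowest terms divides this one, so it is coprime to $\nu$. The slope $1/0$ has numerator $1$. The braid indices are unbounded, so infinitely many distinct knots occur. ∎

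For example, take the closure of $(\sigma_1\sigma_2\sigma_3\sigma_4)^{10}\sigma_1\sigma_2\sigma_3^{-1}\sigma_4^{-1}$. Its non-meridional strict boundary slopes all lie in $\{47,\,49,\,101/2,\,51,\,53\}$.

**Proof of Theorem 3.** The knot is hyperbolic by Lemma 2.2. Suppose it has a nonorientable essential spanning surface, and let $F$ be the frontier of its regular neighbourhood. The slope of $F$ is an integer. By Proposition 6.1 with $p=q=2$, we are in case (b) of Proposition 4.1, and the path is $e_0,u,e_2,e_3$ or $e_0,e_1,d,e_3$.

Both paths contain a $D$ edge, so by (F2) the surface $F_0$ has meridional boundary on $J$. Hence at least one meridional compression was made in the proof of Proposition 4.1. Before the first one, $F$ was disjoint from $V$, and an annulus with interior disjoint from $F$ joined a simple closed curve of $F$ to $\mu_J\subset\partial V$.

Let $U$ be the union of $V$ and a neighbourhood of this annulus. It is a solid torus with interior disjoint from $F$, and the curve winds $N\ge3$ times around it. Its core is isotopic to $\lambda_J$, which has linking number $3$ with the knot by (1). This contradicts Lemma 5.1. ∎

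**Remark.** The knot $K_{2,2,2}$ is the $(-2,3,7)$ pretzel knot. For it, Proposition 6.1 returns exactly the familiar slopes $16$, $37/2$ and $20$. Its pretzel surface is nonorientable and essential [OR]. So the bound $N\ge3$ in Theorem 3 cannot be lowered to $N\ge2$, and the hypothesis $r_j\ge2$ cannot be dropped from Theorem 1.

## References

[D] N. M. Dunfield, *A knot without a nonorientable essential spanning surface*, Illinois J. Math. 60 (2016), 179–184.

[E] D. B. A. Epstein, *Curves on 2-manifolds and isotopies*, Acta Math. 115 (1966), 83–107.

[EMRR] M. Eudave-Muñoz, F. Manjarrez-Gutiérrez, E. Ramírez-Losada and J. Rodríguez-Viorato, *Computing genera of satellite tunnel number one knots and torti-rational knots*, arXiv:1905.09873.

[FH] W. Floyd and A. Hatcher, *The space of incompressible surfaces in a 2-bridge link complement*, Trans. Amer. Math. Soc. 305 (1988), 575–599.

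[FW] J. Franks and R. F. Williams, *Braids and the Jones polynomial*, Trans. Amer. Math. Soc. 303 (1987), 97–108.

[GF] F. Guéritaud, with an appendix by D. Futer, *On canonical triangulations of once-punctured torus bundles and two-bridge link complements*, Geom. Topol. 10 (2006), 1239–1284.

[GHS] H. Goda, C. Hayashi and H.-J. Song, *Dehn surgeries on 2-bridge links which yield reducible 3-manifolds*, J. Knot Theory Ramifications 18 (2009); arXiv:math/0512116.

[HS] J. Hoste and P. D. Shanahan, *Computing boundary slopes of 2-bridge links*, Math. Comp. 76 (2007); numbering as in arXiv:math/0505442.

[I] K. Ichihara, *Exceptional surgeries on components of two-bridge links*, Arch. Math. 99 (2012); arXiv:1107.0452.

[IOT] K. Ichihara, M. Ohtouge and M. Teragaito, *Boundary slopes of non-orientable Seifert surfaces for knots*, Topology Appl. 122 (2002).

[K] T. Kindred, *How natural of a geometric operation is Murasugi sum?*, arXiv:2609.13093.

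[Me] W. Menasco, *Closed incompressible surfaces in alternating knot and link complements*, Topology 23 (1984), 37–44.

[Mo] H. R. Morton, *The multivariable Alexander polynomial for a closed braid*, Contemp. Math. 233 (1999), 167–172.

[OR] M. Ozawa and J. H. Rubinstein, *On the Neuwirth conjecture for knots*, Comm. Anal. Geom. 20 (2012); arXiv:1103.2576.

[S] J. Stallings, *Constructions of fibred knots and links*, Proc. Sympos. Pure Math. 32, Part 2 (1978), 55–60.

[T] W. P. Thurston, *A norm for the homology of 3-manifolds*, Mem. Amer. Math. Soc. 59 (1986), no. 339, 99–130.
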